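\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau,tikz,tcolorbox,hyperref}
\usetikzlibrary{decorations.markings,arrows.meta}
\tikzset{axis/.style={dashed,line width=0.7pt},
  dir/.style={line width=0.9pt,postaction=decorate,
    decoration={markings,mark=at position #1 with {\arrow{Stealth[length=2.4mm]}}}},
  dir/.default=0.6}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Str}{\mathcal{S}tr}
\newcommand{\RST}{\mathcal{RST}_n(\vec k)}
\newcommand{\Inv}{\textup{Inv}_n(\vec k)}

\title{Leading term strandings via flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

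\begin{document}

\begin{abstract}
An $\mathfrak{sl}_n$ web determines an invariant tensor, given by a sum of monomials indexed by the strandings of the web. Bo et al.\ associate stranded webs to each rectangular row-strict tableau and prove that the given stranding contributes the lexicographically first monomial, so that tableaux index web bases. We give a short proof of this theorem. When edge labels are read as numbers in base two, the difference between the given stranding and any other is a nonnegative flow. Summing that flow over one region shows that the other stranding has a later monomial. The argument also shows that the leading term stranding is unique and that its coefficient is $1$.
\end{abstract}

\maketitle

\section{Introduction}

An $\mathfrak{sl}_n$ web is a weighted plane graph that represents a $U_q(\mathfrak{sl}_n)$-invariant vector in a tensor product of exterior powers. Russell and Tymoczko \cite{RT} expand this vector as a sum over \emph{strandings}, each of which contributes one monomial. Webs whose vectors have distinct leading monomials are linearly independent, so one can find bases by building webs with known leading terms.

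Bo, Burns, Chen, Marsho, Martin, Mawn, Mohren, Russell, Sales, and Wong \cite{Bo} do this for all $n$ and all boundary weights. They turn a row-strict tableau $T$ into a diagram $M_T$ of colored arcs, and then turn $M_T$ into a web $G_T$ on which the arcs form a stranding $S_T$. Their main theorem \cite[Theorem 58]{Bo} says that $S_T$ gives the leading term of $G_T$, whichever admissible drawing of the arcs is used. We reprove it by answering the following question.

\begin{tcolorbox}[boxrule=0.4pt,colback=white,colframe=black]
\begin{center}
\emph{If a stranding of $G_T$ differs from $S_T$,\\ how does the difference first appear on the boundary?}
\end{center}
\end{tcolorbox}

The theorem has several predecessors. For $\mathfrak{sl}_3$, Khovanov and Kuperberg \cite{KK} found the leading terms of Kuperberg's basis webs \cite{Kup} using a growth algorithm and minimal cut paths. Tymoczko \cite{Tym} and Russell \cite{Rus} later obtained these webs from arc diagrams. For general $n$, Westbury \cite{Wes} treated tensor products of the standard representation and its dual, using a state sum with a unique extremal state. Fontaine \cite{Fon} treated all fundamental representations by means of coherent geodesics and the geometric Satake correspondence, and Elias \cite{Eli} constructed the related light ladder bases. These three constructions build a web in stages, one for each boundary vertex. Russell and Tymoczko \cite{RT} gave the arc construction for standard tableaux and deduced the basis property from Fontaine's theorem.

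The proof in \cite{Bo} compares two notions of depth, first on $M_T$ and then on $G_T$. It uses them to analyze the $(1,n)$-strands of $S_T$ and to redraw the web with half circles and vertical segments. Two further lemmas then carry a disagreement between strandings leftward through that drawing. The proof also relies on the theorem of \cite{RT} that terms of a web vector never cancel.

We keep the idea of following a disagreement along the arcs, but we measure it by a number. Along an arc, $S_T$ uses the label $1\cdots10\cdots0$, which in base two is the largest label available. The amount by which another stranding falls short is therefore nonnegative, and it is conserved at crossings. It remains to show that the leftmost boundary vertex at which such a flow is unbalanced is a sink, and this takes one cut along one arc. Depth, the redrawing, the local comparison lemmas, and the non-cancellation theorem are no longer needed. Comparing a state with highest weight labels is a familiar device \cite{KK,Wes,Eli}, and our flow lemma is a relative of the acyclicity used to sweep pseudoline arrangements \cite{FW}. We use no result from those papers.

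Section~\ref{sec:webs} gives the definitions. Section~\ref{sec:construction} recalls the construction of \cite{Bo} and checks its elementary properties. Section~\ref{sec:leading} contains the new argument: the flow lemma (Lemma~\ref{lem:flow}) and the leading term theorem (Theorem~\ref{thm:main}), strengthened to include uniqueness. The basis theorem follows (Corollary~\ref{cor:basis}), and only there do we need outside results, namely the invariance of web vectors and the dimension of the invariant space. We do not revisit the separate results of \cite{Bo} on $\mathfrak{sl}_3$ webs.

\section{Webs, strandings, and web vectors}\label{sec:webs}

Our conventions are those of \cite{Bo}. Throughout, $n\geq2$ and $\vec k=(k_1,\ldots,k_m)$ with $1\leq k_j<n$.

\subsection{Webs and their labelings}

Graphs are drawn below a horizontal \textbf{boundary axis}, which they meet in \textbf{boundary vertices} $v_1,\ldots,v_m$, numbered from left to right. Other vertices are \textbf{interior}. Set $\sigma_v(e)=1$ if the edge $e$ points into $v$, $\sigma_v(e)=-1$ if it points out of $v$, and $\sigma_v(e)=0$ if it does not meet $v$.

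\begin{definition}[Webs and binary labelings]\leavevmode
\begin{itemize}
\item A \textbf{web} is a directed plane graph $G$ with edge weights $\ell(e)\in\{1,\ldots,n-1\}$. Each $v_j$ meets a single edge $e_j$. Each interior vertex $v$ is trivalent and satisfies $\sum_e\sigma_v(e)\ell(e)\equiv0\pmod n$.
\item A \textbf{valid binary labeling} $b$ gives each edge $e$ a vector $b(e)\in\{0,1\}^n$ with $\ell(e)$ ones, so that $\sum_e\sigma_v(e)b(e)$ is a multiple of $\vec1=1\cdots1$ at each interior vertex $v$.
\item The \textbf{boundary label} $\hat b_j$ is $b(e_j)$ if $e_j$ points into $v_j$, and $\vec1-b(e_j)$ otherwise. The number of ones in $\hat b_j$ depends only on $G$. We write $G\in F_n(\vec k)$ if this number is $k_j$ for every $j$.
\end{itemize}
\end{definition}

Given $b$ and $1\leq i<j\leq n$, travel forward along the edges with $b(e)_i-b(e)_j=1$ and backward along those with $b(e)_i-b(e)_j=-1$. By validity, this traces out disjoint oriented loops and boundary-to-boundary paths, called the closed and open \textbf{$(i,j)$-strands}. An open strand is \textbf{clockwise} if it ends to the left of where it starts, and \textbf{counterclockwise} otherwise.

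The $(c,c+1)$-strands, given color $c$ for $1\leq c<n$, make up a \textbf{valid stranding} of $G$. This correspondence is a bijection between valid binary labelings and valid strandings \cite[Theorem 37]{RT}, and we take it as the definition of the latter. We write $\Str(G)$ for the set of valid strandings and $b_S$ for the labeling of $S\in\Str(G)$.

\subsection{Web vectors and leading terms}

The $k$th fundamental representation $V_k$ of $U_q(\mathfrak{sl}_n)$ over $\mathbb C(q)$ has a basis $x_{\vec a}$ indexed by the binary vectors $\vec a$ with $k$ ones. Here $x_{\vec a}$ is the quantum wedge product, in increasing order, of the standard basis vectors $x_i$ with $a_i=1$. The \textbf{monomials} $x_{\vec a_1}\otimes\cdots\otimes x_{\vec a_m}$ form a basis of $V_{k_1}\otimes\cdots\otimes V_{k_m}$. Let $\Inv$ be the space of invariants in this tensor product.

\begin{definition}[Web vectors and leading terms]
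Let $G\in F_n(\vec k)$.
\begin{itemize}
\item For $S\in\Str(G)$ with labeling $b$, put $x_S=x_{\hat b_1}\otimes\cdots\otimes x_{\hat b_m}$. Among all $(i,j)$-strands of $S$, let $\mathrm{cw}(S)$ count the closed clockwise ones and let $\mathrm{ccw}(S)$ count all counterclockwise ones. The \textbf{web vector} of $G$ is
\begin{equation}\label{eq:statesum}
f^\uparrow(G)=\sum_{S\in\Str(G)}(-q)^{\mathrm{cw}(S)-\mathrm{ccw}(S)}x_S.
\end{equation}
\item Write $x_{\vec a}\prec x_{\vec b}$ if $\vec a$ has a $1$ in the first position where $\vec a$ and $\vec b$ differ. Compare two monomials at the first tensor factor where they differ. This is the \textbf{lexicographic order}.
\item The \textbf{leading term} of a nonzero vector is the $\prec$-least monomial occurring in it. We call $S$ a \textbf{leading term stranding} of $G$ if $x_S$ is the leading term of $f^\uparrow(G)$.
\end{itemize}
\end{definition}

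Let $\nu(\vec a)=\sum_i2^{n-i}a_i$. This linear function reads a binary vector as a number in base two. For distinct binary vectors with equally many ones,
\begin{equation}\label{eq:nu}
x_{\vec a}\prec x_{\vec b}\iff\nu(\vec a)>\nu(\vec b).
\end{equation}
Among the binary vectors with $c$ ones, $\nu$ has a unique maximum at the vector $\lambda_c=1\cdots10\cdots0$.

\begin{definition}[Row-strict tableaux]
The set $\RST$ consists of the rectangular tableaux with $n$ rows and $k_j$ entries equal to $j$ for each $j$, in which rows increase strictly and columns increase weakly. For $T\in\RST$, let $\vec t_j\in\{0,1\}^n$ record which rows contain $j$, and put $x_T=x_{\vec t_1}\otimes\cdots\otimes x_{\vec t_m}$.
\end{definition}

Distinct tableaux have distinct monomials. The next two facts are used only in Corollary~\ref{cor:basis}.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}
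\item For every $G\in F_n(\vec k)$, we have $f^\uparrow(G)\in\Inv$.
\item The dimension of $\Inv$ is $|\RST|$.
\end{enumerate}
\end{theorem}

The first is \cite[Theorem 50]{RT}, in the normalization of \cite[Section 3.2]{Bo}. The second is Pieri's rule \cite[Section 15.3]{FH}, since tensor product multiplicities over $\mathbb C(q)$ equal the classical ones \cite[Chapter 5]{Jan}.

\section{Webs from colored noncrossing matchings}\label{sec:construction}

The two constructions in this section are from \cite[Section 4]{Bo}. We include proofs of the properties that we use. Fix $T\in\RST$.

\subsection{The matching of a tableau}

Call $c\in\{1,\ldots,n-1\}$ an \textbf{in-color} of $v_j$ if entries $c$ and $c+1$ of $\vec t_j$ read $10$, and an \textbf{out-color} if they read $01$. Every $v_j$ has at least one color because $\vec t_j$ is not constant. Listed in order, its colors alternate between the two types.

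Row $c$ of $T$ has at least as many entries $\leq j$ as row $c+1$, with equality for $j=m$. So the vertices having $c$ as an in-color or out-color can be paired like opening and closing parentheses, respectively.

\begin{construction}[Colored noncrossing matching]\label{con:matching}
For each color $c$ and each of its pairs, draw a simple arc of color $c$ below the axis, directed from the right vertex to the left one. Away from the axis, arcs may meet only in transverse crossings of two arcs. We require the following.
\begin{enumerate}
\item[(a)] Arcs of equal color do not meet.
\item[(b)] At each $v_j$, the outgoing arcs lie to the left of the incoming arcs. Read from left to right, the colors increase in one of these two groups and decrease in the other.
\item[(c)] No two arcs cross more than once.
\end{enumerate}
Any such drawing is a \textbf{colored noncrossing matching} for $T$. We view it as a directed graph $M_T$ whose vertices are the $v_j$ and the crossings.
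\end{construction}

Such drawings exist. Fan out the arc ends from each $v_j$, in an order allowed by (b), to generic distinct points on a line just below the axis. Then join paired points by semicircles.

\subsection{The stranded web of a matching}

\begin{construction}[The web $G_T$]\label{con:web}
Modify $M_T$ as in Figure~\ref{fig:moves}.
\begin{enumerate}
\item Split each crossing into two trivalent vertices joined by a \textbf{middle edge}, which the two arcs traverse in opposite directions.
\item If $d\geq2$ arcs meet $v_j$, hang a path of $d-1$ edges, the \textbf{trunk}, from $v_j$. Attach two of the arcs at its lowest vertex and one at each of its other interior vertices. Keep their left-to-right order, with outgoing arcs on the left, incoming arcs on the right, and colors monotone from bottom to top, as (b) permits. Extend each arc along the trunk to $v_j$.
\item If an edge $e$ now carries arcs of colors $c_1>c_2>\cdots$, direct it along the arc of color $c_1$ and set
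\[
\ell(e)=c_1-c_2+c_3-\cdots,\qquad b_T(e)=\lambda_{c_1}-\lambda_{c_2}+\lambda_{c_3}-\cdots.
\]
\end{enumerate}
Call the resulting weighted graph $G_T$.
\end{construction}

We regard the edges of $M_T$ as edges of $G_T$. One that lies on an arc of color $c$ keeps its direction and has weight $c$ and label $\lambda_c$. All other edges of $G_T$ are middle edges or trunk edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,font=\small]
\draw[red,dir=.8] (1,-1)--(-1,1);
\draw[blue,dir=.8] (1,1)--(-1,-1);
\node[right] at (1,1) {$c$}; \node[right] at (1,-1) {$c'$};
\node at (2,0) {$\rightsquigarrow$};
\begin{scope}[xshift=3.8cm]
\draw[blue,dir] (1,1)--(0,.45); \draw[red,dir] (0,.45)--(-1,1);
\draw[red,dir] (1,-1)--(0,-.45); \draw[blue,dir] (0,-.45)--(-1,-1);
\draw[dir] (0,-.45)--(0,.45);
\fill (0,.45) circle (2.2pt) (0,-.45) circle (2.2pt);
\node[right] at (.05,0) {$c'-c$};
\node[right] at (1,1) {$c$}; \node[right] at (1,-1) {$c'$};
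\end{scope}
\begin{scope}[xshift=8.5cm]
\draw[axis] (-1.3,1)--(1.3,1);
\draw[red,dir] (0,1)--(-1,-1); \draw[blue,dir] (.5,-1)--(0,1);
\draw[green!60!black,dir] (1.2,-.2)--(0,1);
\fill (0,1) circle (2.2pt);
\node[left] at (-1,-1) {$2$}; \node[right] at (.5,-1) {$1$};
\node[right] at (1.2,-.2) {$3$};
\node at (2.3,0) {$\rightsquigarrow$};
\end{scope}
\begin{scope}[xshift=12.6cm]
\draw[axis] (-1.3,1)--(1.3,1);
\draw[dir] (0,.25)--(0,1); \draw[dir] (0,.25)--(0,-.5);
\draw[red,dir] (0,-.5)--(-1,-1); \draw[blue,dir] (1,-1)--(0,-.5);
\draw[green!60!black,dir] (1.2,-.2)--(0,.25);
\fill (0,1) circle (2.2pt) (0,.25) circle (2.2pt) (0,-.5) circle (2.2pt);
\node[left] at (-.05,.62) {$2$}; \node[left] at (-.05,-.12) {$1$};
\node[left] at (-1,-1) {$2$}; \node[right] at (1,-1) {$1$};
\node[right] at (1.2,-.2) {$3$};
\end{scope}
\end{tikzpicture}
\caption{A middle edge for colors $c<c'$ (left) and a trunk for $\vec t_j=1010$ (right). Numbers are edge weights.}\label{fig:moves}
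\end{figure}

\begin{lemma}\label{lem:web}
The graph $G_T$ is a web in $F_n(\vec k)$, and $\sum_e\sigma_v(e)\ell(e)=0$ at each interior vertex $v$. Moreover, $b_T$ is a valid binary labeling. Its stranding $S_T$ consists of the colored arcs, and $x_{S_T}=x_T$.
\end{lemma}

\begin{proof}
On each edge, the arcs alternate in direction when listed by color. For a trunk edge, this holds because it carries a consecutive run of the colors of $v_j$. Hence $b_T(e)$ is the sum of $\pm\lambda_c$ over the arcs on $e$, with the plus sign for those directed along $e$. Since entries $i$ and $i+1$ of $\lambda_c$ differ only for $i=c$, the $(c,c+1)$-strands are the arcs of color $c$.

The vector $b_T(e)$ is the indicator of $(c_2,c_1]\cup(c_4,c_3]\cup\cdots$, where we append a $0$ to the list of colors if its length is odd. So it is binary with $\ell(e)$ ones, and $1\leq\ell(e)<n$. An arc that enters an interior vertex $v$ also leaves it, so $\sum_e\sigma_v(e)b_T(e)=\vec0$. Adding up the entries gives $\sum_e\sigma_v(e)\ell(e)=0$.

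Finally, write $\vec t_j=t_1\cdots t_n$. The edge $e_j$ carries all the arcs at $v_j$, so
\[
\sigma_{v_j}(e_j)\,b_T(e_j)=\sum_{c=1}^{n-1}(t_c-t_{c+1})\lambda_c=\vec t_j-t_n\vec1.
\]
It points out of $v_j$ exactly when the largest color there is an out-color, that is, when $t_n=1$. In both cases the boundary label is $\vec t_j$, which has $k_j$ ones.
\end{proof}

\begin{example}\label{ex:H}
Take $n=3$, $\vec k=(1,2,2,1)$, and
\[
\raisebox{-15pt}{$T=\;$}\ytableaushort{12,23,34}
\]
so that $\vec t_1,\ldots,\vec t_4$ are $100,110,011,001$. The matching has an arc of color $1$ from $v_3$ to $v_1$ and an arc of color $2$ from $v_4$ to $v_2$. They cross once. The web $G_T$ is the H shape in Figure~\ref{fig:moves}, and $b_T$ labels its middle edge $010$.
\end{example}

Next we read an arbitrary labeling of $G_T$ on the graph $M_T$. For a number- or vector-valued function $g$ on the edges of $M_T$ and a vertex $v$ of $M_T$, define the \textbf{net inflow}
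\[
\partial g(v)=\sum_{e\in E(M_T)}\sigma_v(e)g(e).
\]

\begin{lemma}\label{lem:restrict}
Let $b$ be a valid binary labeling of $G_T$. Then $b$ is determined by its values on the edges of $M_T$, and $\partial b(v)=\vec0$ at every crossing $v$. At the boundary, $\partial b(v_j)=\hat b_j-\epsilon_j\vec1$, where $\epsilon_j\in\{0,1\}$ does not depend on $b$.
\end{lemma}

\begin{proof}
At an interior vertex $u$ of $G_T$, the vector $\sum_e\sigma_u(e)b(e)$ is a multiple of $\vec1$. Its entries add up to $0$ by Lemma~\ref{lem:web}, so it is $\vec0$. These equations determine the label of each middle edge, and the labels of each trunk from the bottom up.

Adding the two equations that come from a crossing $v$ gives $\partial b(v)=\vec0$. Adding those from the trunk at $v_j$ gives $\partial b(v_j)=\sigma_{v_j}(e_j)b(e_j)$, which also holds if there is no trunk. So we may take $\epsilon_j=0$ if $e_j$ points into $v_j$, and $\epsilon_j=1$ otherwise.
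\end{proof}

\section{The leading term}\label{sec:leading}

\subsection{Flows on a matching}

A \textbf{flow} on $M_T$ is a function $\delta\colon E(M_T)\to\mathbb Z_{\geq0}$ with $\partial\delta(v)=0$ at every crossing $v$. It is free to switch from one arc to another at a crossing.

\begin{lemma}\label{lem:flow}
If $\delta$ is a nonzero flow on $M_T$, then the sequence $\partial\delta(v_1),\ldots,\partial\delta(v_m)$ has a nonzero term, and its first nonzero term is positive.
\end{lemma}

\begin{proof}
Call an edge \emph{active} if $\delta$ is positive on it, and call an arc active if it contains an active edge. Let $v_s$ be the leftmost vertex at which an active arc starts. No active edge starts at $v_1,\ldots,v_{s-1}$, so $\partial\delta(v_j)\geq0$ for all $j<s$. It suffices to show that these numbers have a positive sum.

Let $\alpha$ be the leftmost active arc starting at $v_s$, and let $R$ be the region between $\alpha$ and the axis (Figure~\ref{fig:cut}). Every other active arc sets out to the right of $\alpha$, hence outside $R$. By (c), \emph{once such an arc has crossed $\alpha$, it stays inside $R$}. It then ends to the left of $v_s$, since by (b) the arcs ending at $v_s$ arrive from outside $R$.

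Choose an active edge $e$ of $\alpha$. Let $X$ consist of $v_1,\ldots,v_{s-1}$, the crossings in the interior of $R$, and the crossings on $\alpha$ that come after $e$. Then $e$ enters $X$, and no active edge leaves $X$. Indeed, an active edge starting in $X$ starts at a crossing. It is therefore either an edge of $\alpha$ after $e$, or an edge of an active arc that has already crossed $\alpha$. In both cases it ends in $X$.

The sum of $\partial\delta$ over $X$ is the flow entering $X$ minus the flow leaving it. Hence
\[
\sum_{j<s}\partial\delta(v_j)=\sum_{v\in X}\partial\delta(v)\geq\delta(e)>0.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,font=\small]
\fill[black!10] (6,0) arc (0:-180:3)--cycle;
\draw[axis] (-.8,0)--(9.8,0);
\draw[blue,dir=.75] (6,0) arc (0:-180:3);
\draw[blue,line width=2.4pt] (5.625,-1.452) arc (-28.95:-78.46:3);
\draw[dir=.8] (7.5,0) arc (0:-180:1.5);
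\draw[dir=.85] (9,0) arc (0:-180:3.5);
\foreach \p in {(0,0),(2,0),(4.5,0),(3.6,-2.939)} {\fill \p circle (3.4pt);}
\foreach \p in {(6,0),(7.5,0),(9,0),(5.625,-1.452)} {\filldraw[fill=white] \p circle (3.4pt);}
\node[above=2pt] at (6,0) {$v_s$};
\node[blue] at (.5,-2.3) {$\alpha$};
\node[blue] at (5.1,-2.65) {$e$};
\node at (1.2,-1.1) {$R$};
\end{tikzpicture}
\caption{Active arcs can cross $\alpha$ only into $R$. The solid vertices form the set $X$.}\label{fig:cut}
\end{figure}

\subsection{The tableau stranding gives the leading term}

\begin{theorem}\label{thm:main}
Let $T\in\RST$, and build $G_T$ and $S_T$ from any colored noncrossing matching for $T$. Then $x_T\prec x_S$ for every $S\in\Str(G_T)$ other than $S_T$. Consequently, $S_T$ is a leading term stranding of $G_T$, and it is the only one.
\end{theorem}

\begin{proof}
Let $b=b_S$, and for each edge $e$ of $M_T$ put
\[
\delta(e)=\nu(b_T(e))-\nu(b(e)).
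\]
If $e$ has color $c$, then $b_T(e)=\lambda_c$ and $b(e)$ has $c$ ones. So $\delta(e)\geq0$, with equality only if $b(e)=b_T(e)$. Since $\nu$ is linear, Lemmas~\ref{lem:web} and~\ref{lem:restrict} show that $\delta$ is a nonzero flow with
\[
\partial\delta(v_j)=\nu(\vec t_j)-\nu(\hat b_j).
\]
By Lemma~\ref{lem:flow}, there is a first $j$ with $\vec t_j\neq\hat b_j$, and it satisfies $\nu(\vec t_j)>\nu(\hat b_j)$. Thus $x_T\prec x_S$ by \eqref{eq:nu}.

So $x_T=x_{S_T}$ occurs in exactly one summand of \eqref{eq:statesum}, where its coefficient is a power of $-q$, and every other summand has a later monomial.
\end{proof}

\begin{example}
In Example~\ref{ex:H}, change the label of the edge leaving $v_3$ from $100$ to $001$, and that of the edge entering $v_2$ from $110$ to $011$. The new labeling is valid. Its flow sends $3$ units from $v_3$ to $v_2$, switching arcs at the crossing, so the net inflows are $0,3,-3,0$. Accordingly, the monomial first changes in its second factor, from $x_{110}$ to the later $x_{011}$.
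\end{example}

We recover the basis theorem \cite[Corollary 59]{Bo}.

\begin{corollary}\label{cor:basis}
Choose any colored noncrossing matching for each $T\in\RST$. The vectors $f^\uparrow(G_T)$ form a basis of $\Inv$.
\end{corollary}

\begin{proof}
Their leading terms $x_T$ are distinct, so they are linearly independent. By Theorem~\ref{thm:quoted}, they lie in $\Inv$ and their number is its dimension.
\end{proof}

The flow lemma also determines the leading coefficient.

\begin{proposition}
Every $(i,j)$-strand of $S_T$ is open and clockwise. Hence $x_T$ has coefficient $1$ in $f^\uparrow(G_T)$.
\end{proposition}

\begin{proof}
The middle and trunk edges form a forest in which no two boundary vertices are connected, so every strand $\gamma$ uses an edge of $M_T$. It runs forward along each such edge, because the entries of $\lambda_c$ weakly decrease. These edges therefore form a directed walk in $M_T$, and their indicator function $\delta$ is a nonzero flow. If $\gamma$ were closed, $\partial\delta$ would vanish everywhere, contrary to Lemma~\ref{lem:flow}. So $\gamma$ is open, and $\partial\delta$ is $1$ at its end, $-1$ at its start, and $0$ elsewhere. By the same lemma, its end is to the left of its start. Thus $\mathrm{cw}(S_T)=\mathrm{ccw}(S_T)=0$, and Theorem~\ref{thm:main} gives the coefficient.
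\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} M. Bo, M. Burns, J. Chen, B. Marsho, J. Martin, J. Mawn, B. Mohren, H. M. Russell, C. Sales, and L. Wong, \emph{Leading term strandings for webs}, arXiv:2608.27425 (2026).

\bibitem{Eli} B. Elias, \emph{Light ladders and clasp conjectures}, arXiv:1510.06840 (2015).

\bibitem{FW} S. Felsner and H. Weil, \emph{Sweeps, arrangements and signotopes}, Discrete Appl. Math. \textbf{109} (2001), 67--94.

\bibitem{Fon} B. Fontaine, \emph{Generating basis webs for $\mathrm{SL}_n$}, Adv. Math. \textbf{229} (2012), 2792--2817.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{Jan} J. C. Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics 6, American Mathematical Society, 1996.

\bibitem{KK} M. Khovanov and G. Kuperberg, \emph{Web bases for $\mathfrak{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

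\bibitem{Kup} G. Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{Rus} H. M. Russell, \emph{An explicit bijection between semistandard tableaux and non-elliptic $\mathfrak{sl}_3$ webs}, J. Algebraic Combin. \textbf{38} (2013), 851--862.

\bibitem{RT} H. M. Russell and J. Tymoczko, \emph{Stranding $\mathfrak{sl}_n$ webs}, arXiv:2510.12035 (2025).

\bibitem{Tym} J. Tymoczko, \emph{A simple bijection between standard $3\times n$ tableaux and irreducible webs for $\mathfrak{sl}_3$}, J. Algebraic Combin. \textbf{35} (2012), 611--632.

\bibitem{Wes} B. W. Westbury, \emph{Web bases for the general linear groups}, J. Algebraic Combin. \textbf{35} (2012), 93--107.

\end{thebibliography}

\end{document}
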